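\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}

\newcommand\proj{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\OO{\mathcal O}
\newcommand\F{\mathcal F}

\begin{document}

\title[The second Gaussian map via quartics]{The second Gaussian map for
curves on a K3 surface, via quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 14J28}

\begin{abstract}
Colombo and Frediani showed that a general hyperplane section of a general
polarized K3 surface has surjective second Gaussian map when its genus
exceeds $280$. We give a short proof, valid for every genus $g\geq 52$. It
uses explicit quadrics of rank at most four and the Koszul complex of
$\proj^3$, and one surface, the Fermat quartic, serves for all genera.
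\end{abstract}

\maketitle

\section{Introduction}

The first Gaussian map of the canonical bundle distinguishes curves on K3
surfaces from general curves. It is surjective for the general curve of genus
$10$ or at least $12$ (\cite{chm}), and never for a hyperplane section of a K3
surface (\cite{wahl}, \cite{bm}).

The second Gaussian map $\gamma^2_C:I_2(K_C)\rightarrow H^0(K_C^4)$, which is
lifted by the second fundamental form of the period map (\cite{cpt}), behaves
differently. Colombo and Frediani (\cite{cf}, theorem 3.1) proved that it is
surjective for a general hyperplane section of a general polarized K3 surface
of degree $2g-2$, if $g>280$. Following \cite{clm}, they apply the
Kawamata--Viehweg theorem on the blow-up of $X\times X$ along the diagonal.
They obtain the required positivity on K3 surfaces with prescribed Picard
lattices, mostly of rank five, and then check that all genera occur.

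Rios Ortiz (\cite{ro}) later treated all higher Gaussian maps by means of
curves on K3 surfaces, and his bound for the second map is $g>66$. He works on
the Hilbert scheme $X^{[2]}$, where positivity comes from the description of
the nef cone that Bayer and Macr\`\i\ (\cite{bama}) derived from Bridgeland
stability. For curves with general moduli the optimal bound $g\geq 18$ was
reached in \cite{ccm}, by degeneration to binary curves and a computer
calculation. That result does not apply to K3 sections, which have special
moduli in this range.

Here we prove the theorem of Colombo and Frediani for all $g\geq 52$ (theorem
(\ref{surj})), using only vector bundles on a quartic surface.

Let $X\subset\proj^3$ be a smooth quartic, and let $C\in|L|$ be a smooth
curve on it. Two pencils of planes and a section $s$ of $L(-2)$ determine a
quadric containing the canonical model of $C$, whose image under $\gamma^2_C$
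is
$$(u_1dv_1-v_1du_1)(u_2dv_2-v_2du_2)\,s^2.$$
The point is that these sections already span $H^0(K_C^4)$ whenever
$L=\OO_X(B)(4)$, where $B$ is a reduced connected curve not lying in a plane
(proposition (\ref{criterion})). Indeed the forms $u\,dv-v\,du$ are the
generators in the Koszul resolution of $\Omega^1_{\proj^3}(2)$, and every
cohomology group that occurs can be read off from this resolution and from the
Euler and conormal sequences.

The condition on $B$ is so weak that examples can be written down. On the
Fermat quartic we take a line together with some lines, conics and plane
cubics meeting it. This gives primitive polarizations of genus
$36+4a+9b+15c$, and these numbers cover all $g\geq52$ (proposition
(\ref{fermat})).

Thus we need no fourfold, no Kodaira-type vanishing theorem, no nef cone and
no existence theorem for K3 surfaces with given Picard lattice. Apart from
basic facts such as Bertini's theorem and Serre duality, we quote Max
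Noether's theorem, Mumford's regularity lemma, and the irreducibility of the
moduli space of polarized K3 surfaces, which gives the word ``general'' its
meaning.

Several ingredients are borrowed. The plan of specializing $X$, and the
passage from $X$ to $C$ through the maps $p_1,p_2$ below, come from
\cite{cf}, where they are modelled on \cite{clm}. The formula for
$\gamma^2_C$ on quadrics of rank at most four is lemma 2.2 of \cite{cf1}.
Lemma (\ref{koszul}) is a standard regularity argument, and the pencil of
cubics on the Fermat quartic is classical (see \cite{ht}, section 7). We prove
below all that we use of these.

\section{Preliminaries on Gaussian maps}

We work over $\C$. A polarization of a K3 surface is a primitive ample line
bundle, as in \cite{cf}.

Let $C$ be a smooth curve of genus $g$, and let $I_2(K_C)$ be the kernel of
the multiplication map $S^2H^0(K_C)\rightarrow H^0(K_C^2)$. An element
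$Q\in I_2(K_C)$ is a symmetric section of $K_C\boxtimes K_C$ on $C\times C$
that vanishes on the diagonal, and by symmetry it vanishes there twice. In a
local coordinate we can write $Q=(w-z)^2q(z,w)\,dz\boxtimes dw$, and the
\emph{second Gaussian map} is
$$\gamma^2_C:I_2(K_C)\rightarrow H^0(K_C^4),\qquad
\gamma^2_C(Q)=q(z,z)\,(dz)^4.$$

\begin{LEM}\label{product}
Let $C\subset\proj^3$ be a smooth curve, let $u_1,v_1,u_2,v_2$ be linear forms
and let $s\in H^0(K_C(-2))$. Then the image of $\gamma^2_C$ contains
$$(u_1dv_1-v_1du_1)(u_2dv_2-v_2du_2)\,s^2.$$
\end{LEM}

\begin{proof}
Consider the following section of $K_C\boxtimes K_C$:
$$Q=(u_1\boxtimes v_1-v_1\boxtimes u_1)(u_2\boxtimes v_2-v_2\boxtimes u_2)
(s\boxtimes s).$$
It is symmetric and vanishes on the diagonal, so it lies in $I_2(K_C)$. It is
the quadric $2\,[(u_1u_2s)\cdot(v_1v_2s)-(u_1v_2s)\cdot(v_1u_2s)]$, of rank
at most four. To compute $\gamma^2_C(Q)$, apply to the first two factors the
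local expansion
\[u(z)v(w)-v(z)u(w)=(w-z)(uv'-vu')(z)+O((w-z)^2).\qedhere\]
\end{proof}

We shall use four classical facts.

\smallskip
(a) \emph{Noether's theorem} (\cite{acgh}, chapter III, section 2). If $D$ is
a smooth non-hyperelliptic curve, then $S^2H^0(K_D)\rightarrow H^0(K_D^2)$ is
onto.

As a consequence (cf. \cite{sd}), $S^2H^0(N)\rightarrow H^0(N^2)$ is onto for
every very ample line bundle $N$ on a K3 surface $X$. Indeed, a smooth
$D\in|N|$ is canonically embedded, and $H^0(N)$ maps onto $H^0(K_D)$ because
$H^1(\OO_X)=0$. So the products of sections of $N$ map onto $H^0(K_D^2)$.
They also contain the kernel of $H^0(N^2)\rightarrow H^0(K_D^2)$, which is
$H^0(N)$ times the equation of $D$.

\smallskip
(b) If $D$ is a reduced connected curve on a K3 surface $X$, then
$H^1(\OO_X(D))=H^2(\OO_X(D))=0$. This follows by Serre duality from the
sequence $0\rightarrow\OO_X(-D)\rightarrow\OO_X\rightarrow\OO_D\rightarrow0$,
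since $h^0(\OO_D)=1$ and $H^1(\OO_X)=0$.

\smallskip
(c) \emph{Mumford's lemma} (\cite{laz}, theorem 1.8.3). Call a vector bundle
$\F$ on a surface in $\proj^3$ \emph{regular} if
$H^1(\F(-1))=H^2(\F(-2))=0$. If $\F$ is regular, then it is globally generated
and $\F(1)$ is regular. In particular $H^1(\F(j))=0$ for all $j\geq-1$.

\smallskip
(d) The moduli space of polarized K3 surfaces of degree $2g-2$ is irreducible
(\cite{huy}, chapter 6, section 4).

\section{Main theorem}

\begin{TEO}\label{surj}
Let $g\geq52$. The second Gaussian map of a general hyperplane section of a
general polarized K3 surface of degree $2g-2$ is surjective.
\end{TEO}

We first prove surjectivity for a class of curves on quartics, and then show
that this class contains examples of every genus $g\geq 52$.

Let $X\subset\proj^3$ be a smooth quartic with plane section $H$, and let
$B\subset X$ be a \emph{reduced connected curve not contained in a plane}. Set
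$$L=\OO_X(4H+B),\qquad N=L(-2),\qquad \Omega=\Omega^1_{\proj^3|X}.$$
Let $U$ be the six-dimensional space of sections of $\Omega^1_{\proj^3}(2)$
spanned by the forms $u\,dv-v\,du$, with $u,v$ linear. If $C\in|L|$ is smooth,
then $K_C=L_{|C}$, and we have the maps
\begin{equation}\label{chain}
\begin{split}
U\otimes U\otimes S^2H^0(N)&\xrightarrow{\ m\ }H^0(S^2\Omega\otimes L^2)
\xrightarrow{\ p_0\ }H^0(S^2\Omega^1_X\otimes L^2)\\
&\xrightarrow{\ p_1\ }H^0(S^2\Omega^1_{X|C}\otimes K_C^2)
\xrightarrow{\ p_2\ }H^0(K_C^4),
\end{split}
\end{equation}
where $m$ is multiplication and the $p_i$ are restrictions. By lemma
(\ref{product}), the composition sends every tensor
$$(u_1dv_1-v_1du_1)\otimes(u_2dv_2-v_2du_2)\otimes s^2$$
into the image of $\gamma^2_C$. These tensors span the first space in
(\ref{chain}). So $\gamma^2_C$ is surjective as soon as $m,p_0,p_1,p_2$ are.
This will follow from the next three lemmas.

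\begin{LEM}\label{koszul}
If $\F$ is a regular vector bundle on $X$, then $\Omega\otimes\F(2)$ is
regular, and $U\otimes H^0(\F)\rightarrow H^0(\Omega\otimes\F(2))$ is onto.
\end{LEM}

\begin{proof}
The Koszul complex of the coordinates of $\proj^3$ gives an exact sequence of
vector bundles
$$0\rightarrow\OO(-2)\rightarrow\OO(-1)^{\oplus4}\rightarrow U\otimes\OO
\rightarrow\Omega^1_{\proj^3}(2)\rightarrow0.$$
Restrict it to $X$, tensor with $\F$ and split it into
\begin{gather*}
0\rightarrow\F(-2)\rightarrow\F(-1)^{\oplus4}\rightarrow R\rightarrow0,\\
0\rightarrow R\rightarrow U\otimes\F\rightarrow\Omega\otimes\F(2)\rightarrow0.
\end{gather*}
The first sequence gives $H^1(R)=H^2(R(-1))=0$. The second then gives the
surjectivity, and also $H^1(\Omega\otimes\F(1))=H^2(\Omega\otimes\F)=0$.
\end{proof}

\begin{LEM}\label{regular}
The line bundles $L(-3)$ and $L^2(-5)$ are regular, and $N$ and $L$ are very
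ample.
\end{LEM}

\begin{proof}
We have $H^1(L(-4))=H^1(\OO_X(B))=0$ by (b). The group $H^2(L(-5))$ is dual to
$H^0(\OO_X(H-B))$, which is zero because $B$ lies in no plane. So $L(-3)$ is
regular, hence globally generated, and its positive twists $N$ and $L$ are
very ample.

In particular $H+B$ is nef, so $(H+B)^2\geq(H+B)\cdot H>0$. By Bertini's
theorem the base point free system $|2H+2B|$ contains a smooth connected
curve, and $H^1(L^2(-6))=0$ by (b). Finally $H^2(L^2(-7))$ is dual to
$H^0(\OO_X(-H-2B))=0$.
\end{proof}

\begin{LEM}\label{vanishing}
$H^1(\Omega^1_X\otimes L)=0$ and $H^1(S^2\Omega^1_X\otimes L)=0$.
\end{LEM}

\begin{proof}
Apply lemma (\ref{koszul}) twice, starting from $L(-3)$. We find that
$\Omega\otimes L(-1)$ and $\Omega\otimes\Omega\otimes L(1)$ are regular. So
$H^1(\Omega\otimes L)=0$, and $H^1(S^2\Omega\otimes L)=0$ because $S^2\Omega$
is a direct summand of $\Omega\otimes\Omega$. The conormal sequence of $X$ and
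its symmetric square are
\begin{gather}
0\rightarrow\OO_X(-4)\rightarrow\Omega\rightarrow\Omega^1_X\rightarrow0,
\nonumber\\
0\rightarrow\Omega(-4)\rightarrow S^2\Omega\rightarrow S^2\Omega^1_X
\rightarrow0.\label{sym}
\end{gather}
Tensoring them with $L$, we see that it is enough to prove
$H^2(\OO_X(B))=0$ and $H^2(\Omega\otimes\OO_X(B))=0$. The first equality is
part of (b). By Serre duality, the second says that a section of
$T_{\proj^3|X}$ vanishing on $B$ is zero.

Since $H^1(\OO_X)=0$, the Euler sequence
$$0\rightarrow\OO_X\rightarrow\OO_X(1)^{\oplus4}\rightarrow T_{\proj^3|X}
\rightarrow0$$
shows that every section is induced by a $4\times4$ matrix $A$. The section
vanishes at $[x]$ exactly when $x$ is an eigenvector of $A$. The eigenspaces
of $A$ give finitely many disjoint linear subspaces of $\proj^3$, and the
connected curve $B$ must lie in one of them. As $B$ spans $\proj^3$, the
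matrix $A$ is scalar and the section is zero.
\end{proof}

\begin{PROP}\label{criterion}
Let $B$ be a reduced connected curve on a smooth quartic $X\subset\proj^3$,
not contained in a plane. Then $L=\OO_X(4H+B)$ is very ample, and
$\gamma^2_C$ is surjective for every smooth $C\in|L|$.
\end{PROP}

\begin{proof}
Very ampleness is part of lemma (\ref{regular}). We check that the four maps
in (\ref{chain}) are onto.

\emph{The map $m$.} Since $N$ is very ample, $S^2H^0(N)$ maps onto $H^0(N^2)$
by (a). The bundle $N^2=L^2(-4)$ is regular by lemma (\ref{regular}) and (c).
Two applications of lemma (\ref{koszul}) give surjections
$$U\otimes U\otimes H^0(L^2(-4))\rightarrow U\otimes H^0(\Omega\otimes L^2(-2))
\rightarrow H^0(\Omega\otimes\Omega\otimes L^2),$$
and the last space projects onto its summand $H^0(S^2\Omega\otimes L^2)$.

\emph{The map $p_0$.} By (\ref{sym}), its cokernel embeds in
$H^1(\Omega\otimes L^2(-4))$. This group is zero, because
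$\Omega\otimes L^2(-3)$ is regular by lemmas (\ref{regular}) and
(\ref{koszul}).

\emph{The map $p_1$.} Its cokernel embeds in $H^1(S^2\Omega^1_X\otimes L)$,
which is zero by lemma (\ref{vanishing}).

\emph{The map $p_2$.} The symmetric square of the conormal sequence of $C$ in
$X$, tensored with $K_C^2$, is
$$0\rightarrow\Omega^1_{X|C}\otimes K_C\rightarrow
S^2\Omega^1_{X|C}\otimes K_C^2\rightarrow K_C^4\rightarrow0.$$
So the cokernel of $p_2$ embeds in the middle term of the exact sequence
$$H^1(\Omega^1_X\otimes L)\rightarrow H^1(\Omega^1_{X|C}\otimes K_C)
\rightarrow H^2(\Omega^1_X).$$
The left term is zero by lemma (\ref{vanishing}), and the right term is zero
on every K3 surface.
\end{proof}

It remains to produce the curves $B$. We use the smooth quartic
$$X_0:\quad x_0x_1(x_0^2+x_1^2)=x_2x_3(x_2^2+x_3^2),$$
which is the Fermat quartic in suitable coordinates.

\begin{PROP}\label{fermat}
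For every $g\geq52$ there is a reduced connected curve $B\subset X_0$, not
contained in a plane, such that the class $4H+B$ is primitive and
$(4H+B)^2=2g-2$.
\end{PROP}

\begin{proof}
The surface $X_0$ contains the line $\ell=\{x_0=x_2=0\}$. For $t\in\C^*$, the
plane $x_2=tx_0$ cuts $X_0$ in $\ell$ and the cubic
$$F_t:\quad x_0^2(x_1-t^3x_3)+x_1^3-tx_3^3=0.$$
This cubic meets $\ell$ in the three distinct points $x_1^3=tx_3^3$. Hence it
is reduced, and cubics with different $t$ are disjoint. When $t^8=1$ its
equation factors as
$$(x_1-t^3x_3)(x_0^2+x_1^2+t^3x_1x_3+t^6x_3^2)=0,$$
so $F_t$ is the union of a line $M_t$ and a smooth conic $\Gamma_t$.

Let $D$ be $M_t$, $\Gamma_t$ or $F_t$, of degree $d=1,2,3$ respectively. It is
disjoint from the other cubics, whose class is $H-\ell$. Therefore
$\ell\cdot D=H\cdot D=d$, and $D^2=-2,-2,0$ in the three cases.

Let $B$ be the union of $\ell$ with $a$ lines $M_t$, $b$ conics $\Gamma_t$ and
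$c$ cubics $F_t$. We take all the values of $t$ distinct, and $t^8\neq1$ for
the cubics. This is possible whenever $a+b\leq8$. The curve $B$ is reduced and
connected, and it lies in no plane if $a+b+c\geq2$. We have $(4H+\ell)^2=70$,
and each added curve $D$ contributes $10d+D^2$, so
$$\tfrac12(4H+B)^2+1=36+4a+9b+15c.$$
Suppose that $1\leq a+b\leq7$. Then $4H+B$ has intersection number $5$ with a
line $M_t$ whose parameter was not used, and intersection number $3$ or $8$
with a line $M_t$ or a conic $\Gamma_t$ contained in $B$. So it is primitive.

Now let $g\geq52$. Choose $r\in\{1,\dots,15\}$ with $4r\equiv g-36\pmod{15}$,
and write $r=a+6b$ with $0\leq a\leq5$. Then $b\leq2$, and $a\leq3$ if $b=2$.
Hence
$$1\leq a+b\leq6,\qquad 4a+9b\leq30,\qquad 4a+9b\equiv4r\pmod{15}.$$
The number $g-36-4a-9b$ is a multiple of $15$ and is at least $-14$, so it
equals $15c$ with $c\geq0$. Finally $a+b+c\geq2$, because
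$4a+9b+15c=g-36\geq16$.
\end{proof}

\begin{proof}[Proof of (\ref{surj})]
Consider the pairs $(X,C)$, where $X\subset\proj^g$ is a K3 surface of degree
$2g-2$ embedded by a primitive complete linear system and $C$ is a smooth
hyperplane section. By (d) they form an irreducible family. The curves $C$ are
canonically embedded, so by (a) the spaces $I_2(K_C)$ have constant dimension,
as do the spaces $H^0(K_C^4)$. Thus the maps $\gamma^2_C$ form a morphism of
vector bundles over the family, and surjectivity is an open condition. By
propositions (\ref{criterion}) and (\ref{fermat}) it holds for some pair when
$g\geq52$. Hence it holds on a dense open set of pairs.
\end{proof}

The same semicontinuity argument, on the moduli space of curves, gives the
following. It contains corollary 3.5 of \cite{cf}, where the bound is $g>152$,
and it is weaker than the result of \cite{ccm}.

\begin{COR}
A general curve of genus $g\geq52$ has surjective second Gaussian map.
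\end{COR}

\begin{thebibliography}{99}

\bibitem{acgh} Arbarello, E., Cornalba, M., Griffiths, P., Harris, J.,
{\em Geometry of algebraic curves, Vol. I}, Springer, New York, 1985.

\bibitem{bama} Bayer, A., Macr\`\i, E., MMP for moduli of sheaves on K3s via
wall-crossing: nef and movable cones, Lagrangian fibrations,
{\em Invent. Math.} {\bf 198} (2014), 505--590.

\bibitem{bm} Beauville, A., M\'erindol, J.-Y., Sections hyperplanes des
surfaces K3, {\em Duke Math. J.} {\bf 55} (1987), 873--878.

\bibitem{ccm} Calabri, A., Ciliberto, C., Miranda, R., The rank of the 2nd
Gaussian map for general curves, {\em Michigan Math. J.} {\bf 60} (2011);
arXiv:0911.4734.

\bibitem{chm} Ciliberto, C., Harris, J., Miranda, R., On the surjectivity of
the Wahl map, {\em Duke Math. J.} {\bf 57} (1988), 829--858.

\bibitem{clm} Ciliberto, C., Lopez, A., Miranda, R., On the corank of Gaussian
maps for general embedded K3 surfaces, arXiv:alg-geom/9411008.

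\bibitem{cf1} Colombo, E., Frediani, P., Some results on the second Gaussian
map for curves, {\em Michigan Math. J.} {\bf 58} (2009); arXiv:0805.3422.

\bibitem{cf} Colombo, E., Frediani, P., On the second Gaussian map for curves
on a K3 surface, {\em Nagoya Math. J.} {\bf 199} (2010); arXiv:0905.2330.

\bibitem{cpt} Colombo, E., Pirola, G. P., Tortora, A., Hodge-Gaussian maps,
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 30} (2001), 125--146.

\bibitem{ht} Harris, J., Tschinkel, Yu., Rational points on quartics,
{\em Duke Math. J.} {\bf 104} (2000); arXiv:math/9809015.

\bibitem{huy} Huybrechts, D., {\em Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem{laz} Lazarsfeld, R., {\em Positivity in algebraic geometry I},
Springer, Berlin, 2004.

\bibitem{ro} Rios Ortiz, A. D., Higher Gaussian maps on K3 surfaces,
{\em Int. Math. Res. Not.} (2023); arXiv:2112.09101.

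\bibitem{sd} Saint-Donat, B., Projective models of K3 surfaces,
{\em Amer. J. Math.} {\bf 96} (1974), 602--639.

\bibitem{wahl} Wahl, J., The Jacobian algebra of a graded Gorenstein
singularity, {\em Duke Math. J.} {\bf 55} (1987), 843--871.

\end{thebibliography}

\end{document}
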